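\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\hil}{\mathcal H}
\newcommand{\mfa}{\mathfrak A}
\newcommand{\mfm}{\mathfrak M}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcD}{\mathcal D}
\newcommand{\Sp}{\mathsf S}
\newcommand{\vx}{\boldsymbol x}
\newcommand{\vy}{\boldsymbol y}
\newcommand{\vp}{\boldsymbol p}
\newcommand{\vq}{\boldsymbol q}
\newcommand{\vk}{\boldsymbol k}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\vP}{\boldsymbol P}
\newcommand{\vV}{\boldsymbol V}
\newcommand{\vA}{\boldsymbol A}
\newcommand{\vG}{\boldsymbol G}
\newcommand{\vE}{\boldsymbol E}
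\newcommand{\vB}{\boldsymbol B}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\pa}{\partial}

\begin{document}

\title{Gauss' law, plane-wave electrons and the persistence of velocity superselection in infravacua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Infravacua are backgrounds of soft radiation whose fluctuations destroy the electric flux at spacelike infinity. They escape the hypotheses of Buchholz's infraparticle theorem and have been proposed as a cure for velocity superselection in QED. We show that they provide no such cure. For a local relativistic theory in a massive positive energy representation we define a fiber Hamiltonian at every total momentum, and call its eigenvectors on the lowest mass hyperboloid \emph{plane waves}. From the homogeneous Maxwell equations and Gauss' law for the total charge we prove that charged plane waves of different velocities lie in disjoint sectors. Nothing is assumed about the angular distribution of the flux or its fluctuations. If there are no currents and no constant field at infinity, a single plane wave forces the asymptotic field in its sector to have finite fluctuations around the Li\'enard--Wiechert value. Thus an infravacuum contains no plane waves at all. We also prove the corresponding statement for the Pauli--Fierz model in every finite energy representation of the photon field. This answers the sharp mass question of Cadamuro and Dybalski in the negative.
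\end{abstract}

\section{Introduction}

The far field of an electric charge records its velocity. Let $F$ be the electromagnetic field, let $f$ be a test function supported at spacelike separation from the origin, and set
\begin{equation}\label{scaling}
f_R(x):=R^{-2}f(x/R).
\end{equation}
For large $R$ the operator $F(f_R)$ commutes with any given local observable. If its expectation value converges and its fluctuations stay bounded, the limit is a superselected quantity, the \emph{asymptotic flux}. Under this hypothesis Buchholz proved that charged states have no sharp mass \cite{Bu82,Bu86}. The flux is also the reason to expect that improper electron states of different velocities cannot be superposed \cite{BPS91}. Such \emph{velocity superselection} is a theorem in non-relativistic models, for states obtained as limits of Fock space vectors \cite{Fr73,CF07,CFP09}. Other model-independent arguments start from assumptions on asymptotic fields \cite{FMS79} or from a mass gap \cite{Sw76,BF82}.

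The hypothesis on fluctuations does not follow from positivity of the energy. Kraus, Polley and Reents constructed radiation backgrounds of arbitrarily small energy which violate it and absorb the soft photon clouds of moving charges \cite{KPR77}. These \emph{infravacua} suggest that the infraparticle problem might be due to a poor choice of representation. Cadamuro and Dybalski showed that in non-relativistic QED an infravacuum merges certain classes of sectors belonging to different velocities, and they asked if it can give the electron a sharp mass \cite[Section~7]{CD19}. In the relativistic setting the question was raised by Buchholz and Roberts \cite{BR14}, see also \cite{CD20}. A sharp electron mass in an infravacuum is an assumption of the scattering theory in \cite{AD17}, and it is presented as a possibility in the review \cite{DD23}.

In this paper we show that the existence of electron states of sharp momentum already limits the fluctuations. We work with a local net in a representation whose spectrum lies on or above the hyperboloid of mass $m>0$. There is then a canonical fiber Hamiltonian $H(\vp)$ for \emph{every} total momentum $\vp$. We call its eigenvectors with eigenvalue $\sqrt{m^2+\vp^2}$ \emph{plane waves}. They are Dirac kets of the kind used in the theory of particle weights \cite{BPS91,Po04}, and they are the counterparts of the dressed ground states of non-relativistic QED. Our results are the following.
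\begin{enumerate}
\item[(A)] If the total charge, determined by Gauss' law, is non-zero, then plane waves of different velocities belong to disjoint sectors (Theorem~\ref{superselection}). Within one sector $H(\vp)$ has a plane wave for at most one $\vp$. In particular $m$ is not an eigenvalue of the mass operator (Corollary~\ref{no-mass}).
\item[(B)] Suppose there are no currents and no constant field at infinity. If a sector of charge $e$ contains one plane wave, then in all its states the asymptotic field has finite variance, and its mean is the Li\'enard--Wiechert field of a charge $e$ moving with the velocity of this plane wave (Theorem~\ref{LW}).
\item[(C)] In the Pauli--Fierz model, for any coupling and any finite energy representation of the photon field, a fiber ground state at a regular momentum lies in the coherent sector of its velocity. The Kraus--Polley--Reents representation contains no such ground state (Theorem~\ref{PF}).
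\end{enumerate}
The hypotheses of (A) and (B) are not affected by adding source-free radiation which decays at infinity. Two differences from \cite{Bu86} should be noted. We treat only the lowest mass in the representation, which is the case of the electron. Also, we impose Gauss' law on all vectors of bounded energy, although only for the total flux.

The main new tool is an energy inequality. Let $u$ be a four-velocity, $\pa_u:=u^\mu\pa_\mu$, and let $h:=u\cdot P-m\geq0$ be the excitation energy in the rest frame of $u$. We prove that on states of bounded energy
\begin{equation}\label{intro-inequality}
\pm F((\pa_uf)_R)\leq C\big(s^{-1}Rh+s+R^{-1}\big),\qquad 0<s\leq1\leq R.
\end{equation}
Hence the field at scale $R$ is static in the mean whenever $h\ll1/R$, whatever the background. The proof starts from $e^{isX}he^{-isX}\geq0$. This device is familiar from the theory of passive states \cite{PW78} and from double commutator proofs of the Goldstone theorem \cite{LPW81}. Here $X$ is a magnetic field, and $\operatorname{div}\vB=0$ supplies exactly the power of $R$ which is needed. To obtain (A) we combine (\ref{intro-inequality}) with an algebraic observation: for $u\neq u'$ the total charge can be written as $F((\pa_uf+\pa_{u'}f')_R)$, with $f,f'$ supported at spacelike separation from the origin.

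Section~\ref{fibers} introduces fiber Hamiltonians and plane waves. Section~\ref{relativistic} contains (A) and (B), and Section~\ref{nonrelativistic} contains (C). The proof of (\ref{intro-inequality}) is given in Section~\ref{inequality-proof}.

\section{Fiber Hamiltonians and plane waves}\label{fibers}

\subsection{Local nets and detectors}

Let $\mathcal O\mapsto\mfa(\mathcal O)$ be a net of von Neumann algebras on a separable Hilbert space $\hil$, indexed by the double cones in Minkowski space $\R^4$. We assume isotony, locality and covariance under translations $U(x)=e^{iP\cdot x}$, where $P=(H,\vP)$ satisfies
\begin{equation}\label{spectrum}
\operatorname{Spec}P\subset\{\,p\in\R^4\,|\,p^0>0,\ p^2\geq m^2\,\},\qquad m>0.
\end{equation}
The case of interest is a charged representation of the observables with lowest mass $m$. Lorentz covariance is not needed. We write $\mfm$ for the von Neumann algebra generated by the net. There is a canonical choice of translations with $U(x)\in\mfm$ \cite{BB85}, and we will say so when we use this property.

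Let $\Pi(\,\cdot\,)$ be the spectral measure of $P$. The letter $\Delta$ always denotes a compact subset of $\R^4$, and $\hil_b:=\bigcup_\Delta\Pi(\Delta)\hil$. We set $A(x):=U(x)AU(x)^*$ and identify $\vx$ with $(0,\vx)$. The symbol $O(R^{-\infty})$ means decay faster than any power.

Let $\mathcal A$ be the set of operators $\int g(x)A(x)d^4x$, where $A$ is local and $\hat g(k):=\int e^{ik\cdot x}g(x)d^4x$ belongs to $C_0^\infty(\R^4)$. Such an operator changes the energy-momentum by vectors from $\operatorname{supp}\hat g$. The set $\mathcal A$ is weakly dense in $\mfm$. For $A,A'\in\mathcal A$ the norm $\|[A,A'(t,\vx)]\|$ decays rapidly as $|\vx|-|t|\to\infty$. We denote by $\mcL\subset\mathcal A$ the set of \emph{detectors}, for which $\operatorname{supp}\hat g$ lies in a compact convex set disjoint from the closed forward light cone. By Buchholz's estimate \cite[Lemma~2.2]{Bu90},
\begin{equation}\label{harmonic}
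\int\|L(t,\vx)\Psi\|^2d^3x\leq C_{L,\Delta}\|\Psi\|^2,\qquad L\in\mcL,\quad\Psi\in\Pi(\Delta)\hil,\quad t\in\R.
\end{equation}
If $w\in L^2(\R^3)$ has an integrable Fourier transform, we can write $w(\vP)$ as an integral of translations. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{small-set}
\|Lw(\vP)\Pi(\Delta)\|\leq C\|w\|_{L^2}.
\end{equation}

\begin{lemma}\label{speed}
For $L\in\mcL$ and $\Phi\in\hil_b$ we have
\[
\lim_{T\to\infty}\ \sup_{|t|\leq T}\int_{|\vx|\geq2T}\|L(t,\vx)\Phi\|^2d^3x=0.
\]
\end{lemma}
\begin{proof}
The subspace $\mathcal N:=\bigcap_x\ker L(x)$ is invariant under $U$. By the separation theorem there are $n\in\R^4$ and $\delta>0$ such that $n\cdot P\geq0$ and $L$ lowers $n\cdot P$ by at least $\delta$. Hence every non-zero closed subspace invariant under $\mfm$ and $U$ contains non-zero vectors from $\mathcal N$, namely those near the bottom of the spectrum of $n\cdot P$ on this subspace. It follows that $(\mfm\mathcal N)^\perp=\{0\}$.

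Choose $\hat g\in C_0^\infty(\R^4)$ with $\hat g(P)\Phi=\Phi$. Then $\Phi$ is a limit of linear combinations of vectors
\[
\Phi'=\hat g(P)A\Phi_0=\int g(y)A(y)U(y)\Phi_0\,d^4y,\qquad A\text{ local},\quad\Phi_0\in\mathcal N.
\]
For these, $\|L(x)\Phi'\|\leq\|\Phi_0\|\int|g(y)|\,\|[L(x),A(y)]\|d^4y=O(|\vx|^{-\infty})$ in the region $|\vx|\geq2|t|$. The claim passes to $\Phi$ by (\ref{harmonic}) with $\Delta=\operatorname{supp}\hat g$.
\end{proof}

\subsection{Fiber Hamiltonians}

Let $\mcD$ be the linear span of the vectors $L^*\Phi$ with $L\in\mcL$, $\Phi\in\hil_b$. For $\chi=L^*\Phi$ and $\chi'=L'^*\Phi'$ we have
\begin{equation}\label{cluster}
\lan\chi,U(x)\chi'\ran=\lan\Phi,[L,L'(x)^*]U(x)\Phi'\ran+\lan L'(x)\Phi,U(x)L(-x)\Phi'\ran.
\end{equation}
By (\ref{harmonic}) this function is integrable in $\vx$, and its $L^1$-norm is polynomially bounded in $t$. Its frequencies in $t$ are bounded, so it is a smooth $L^1$-valued function of $t$. Therefore
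\[
\lan\chi,\chi'\ran_{\vp}:=\int e^{i\vp\cdot\vx}\lan\chi,U(\vx)\chi'\ran\,d^3x
\]
is bounded and continuous in $\vp\in\R^3$. It is $(2\pi)^3$ times the spectral density of $\vP$, and hence a positive semi-definite form on $\mcD$ for every $\vp$.

We denote the resulting Hilbert space by $\hil(\vp)$. The time translations act on it as a continuous unitary group, whose generator is the \emph{fiber Hamiltonian} $H(\vp)$. The spectral measure $\mu^\chi_{\vq}$ of $H(\vq)$ in $\chi\in\mcD$ is weakly continuous in $\vq$, and
\begin{equation}\label{disintegration}
\lan\chi,\varphi(P)\chi\ran=(2\pi)^{-3}\int d^3q\int\varphi(\lambda,\vq)\,\mu^\chi_{\vq}(d\lambda)
\end{equation}
for bounded Borel functions $\varphi$. By continuity, for every $\vq$ the measure $\mu^\chi_{\vq}$ is carried by those $\lambda$ for which $(\lambda,\vq)$ is in the spectral support of $\chi$. In particular $H(\vq)\geq\sqrt{m^2+\vq^2}$.

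\begin{definition}
Let $p=(\sqrt{m^2+\vp^2},\vp)$. A \emph{plane wave} of momentum $\vp$ and velocity $u:=p/m$ is a non-zero vector $\psi\in\hil(\vp)$ with $H(\vp)\psi=p^0\psi$.
\end{definition}

A detector turns a plane wave into a normalizable vector $L\psi\in\hil_b$, defined by
\[
\lan\Phi,L\psi\ran:=\lan L^*\Phi,\psi\ran_{\vp},\qquad\Phi\in\hil_b.
\]
Indeed, the right hand side vanishes if $p$ is outside the spectral support of $L^*\Phi$. So it depends only on $\Pi(\Delta)\Phi$ for a fixed $\Delta$, and it is bounded by $C\|\Phi\|\|\psi\|$ in view of (\ref{harmonic}) and (\ref{cluster}). As $\mcD$ is dense in $\hil(\vp)$, we have $L\psi\neq0$ for some $L$. This is the vector written as $L|p\ran$ in \cite{BPS91,Po04}. We set
\[
\mathcal P_{\vp}:=\overline{\operatorname{Span}}\,\{\,AL\psi\,|\,A\in\mfm,\ L\in\mcL,\ \psi\text{ a plane wave of momentum }\vp\,\}.
\]

\subsection{Wave packets}

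We fix $p=mu$ on the hyperboloid and define, with $|\cdot|$ the Euclidean norm,
\[
h:=u\cdot(P-p)=u\cdot P-m,\qquad W:=1+R^2|P-p|^2,\qquad R\geq1.
\]
By (\ref{spectrum}) we have $0\leq Rh\leq CW^{1/2}$. The next lemma shows that momenta within $1/R$ of $p$ carry an excitation energy much smaller than $1/R$. No dispersion relation is available, so we use positivity and finite propagation speed.

\begin{lemma}\label{rest}
For $\chi\in\mcD$ we have $\|W^{-2}\chi\|=O(R^{-3/2})$ and $\|(Rh)^{1/2}W^{-2}\chi\|=o(R^{-3/2})$.
\end{lemma}
\begin{proof}
We may assume $\chi=L^*\Phi$. Substitute $\vq=\vp+\vk/R$ in (\ref{disintegration}). Since $W\geq1+\vk^2$ and the total masses of $\mu^\chi_{\vq}$ are bounded, the first claim follows. By dominated convergence the second claim reduces to
\begin{equation}\label{IR}
I_R:=\int\frac{Rh}{(1+Rh)^2}\,d\mu^\chi_{\vp+\vk/R}\to0\quad\text{for each fixed }\vk,
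\end{equation}
where $h$ is regarded as a function of the energy-momentum.

Choose a Schwartz function $\theta\geq0$ with $\theta\geq1$ on $[0,1]$ and with Fourier transform supported in $[-1,1]$. Set $\vartheta(s):=s\theta(s)$ and
\[
n_T(\vq):=\int\vartheta(Th)\,d\mu^\chi_{\vp+\vq}=\int e^{i\vq\cdot\vx}\kappa_T(\vx)\,d^3x,\qquad
\kappa_T(\vx):=e^{i\vp\cdot\vx}\lan\chi,\vartheta(Th)U(\vx)\chi\ran.
\]
We have $0\leq n_T\leq C$ because $h\geq0$. Moreover $n_T(0)\to0$ as $T\to\infty$, since $\vartheta$ vanishes at zero and at infinity. The operator $\vartheta(Th)$ is an integral of translations $U(\tau Tu)$, $|\tau|\leq1$, with bounded coefficients. Thus (\ref{cluster}) and Lemma~\ref{speed} give $\int_{|\vx|\geq3u^0T}|\kappa_T|\,d^3x\to0$. If $\zeta\in C_0^\infty(\R^3)$ equals one for $|\vx|\leq3u^0$, then, uniformly in $\vq$,
\[
n_T(\vq)+n_T(-\vq)-2n_T(0)=\int\big(2\cos(\vq\cdot\vx)-2\big)\zeta(\vx/T)\,\kappa_T(\vx)\,d^3x+o(1).
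\]
The Fourier transform of the factor multiplying $\kappa_T$ is a rescaled second difference of $\hat\zeta$ with step $T\vq$. Its $L^1$-norm is at most $CT^2\vq^2$. As $n_T$ is bounded and non-negative, Parseval's formula yields
\[
n_T(\vq)\leq CT^2\vq^2+o(1).
\]
Now put $T=\eta R$ with $\eta>0$. Distinguishing the cases $Th\leq1$ and $Th>1$, we get $I_R\leq\eta^{-1}n_T(\vk/R)+C\eta$. Hence $\limsup I_R\leq C\eta(1+\vk^2)$, and (\ref{IR}) follows as $\eta\to0$.
\end{proof}

We call a plane wave \emph{regular} if it is the orthogonal projection of some $\chi_0\in\mcD$ onto $\ker(H(\vp)-p^0)$. Every plane wave is a limit of regular ones.

\begin{lemma}\label{packets}
For a regular plane wave $\psi$ there are vectors $\Psi_R$, $R\geq1$, in a fixed subspace $\Pi(\Delta_0)\hil$ such that for all $N\geq0$ and $L\in\mcL$
\[
\|W^N\Psi_R\|=O(R^{3/2}),\qquad\|(Rh)^{1/2}W^N\Psi_R\|=o(R^{3/2}),\qquad\|L\Psi_R-L\psi\|\to0.
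\]
\end{lemma}
\begin{proof}
Let $g(t,\vx)=\alpha(t)\beta(\vx)$, where $\alpha\in C_0^\infty((-1,1))$ has integral one and $\beta\in C_0^\infty(\R^3)$ equals one for $|\vx|\leq2$. We set
\[
\Psi_R:=R^{-1}\int g(x/R)e^{-ip\cdot x}U(x)\chi_0\,d^4x=R^3\hat g(R(P-p))\chi_0.
\]
The two bounds follow from Lemma~\ref{rest}. Choose $\Delta$ so that $\Pi(\Delta)\hil$ contains $L\psi$ and all $L\Psi_R$, and let $\Phi$ be a unit vector in this subspace. In the integral for $\lan L^*\Phi,\Psi_R\ran$ we replace $\beta$ by $1$. The error tends to zero uniformly in $\Phi$. To see this we use (\ref{cluster}), and apply (\ref{harmonic}) to $\Phi$ and Lemma~\ref{speed} to the fixed vectors entering $\chi_0$. After the replacement we obtain
\[
\Big\lan L^*\Phi,\int\alpha(\tau)e^{i\tau R(H(\vp)-p^0)}\chi_0\,d\tau\Big\ran_{\vp}.
\]
By the spectral theorem the second vector tends to $\psi$ in $\hil(\vp)$. As $\|L^*\Phi\|_{\vp}\leq C$, we conclude that $\lan\Phi,L\Psi_R-L\psi\ran\to0$ uniformly in $\Phi$.
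\end{proof}

\section{Plane waves in relativistic QED}\label{relativistic}

\subsection{The electromagnetic field}

We assume that the net contains an electromagnetic field in the following sense.
\begin{enumerate}
\item[(F1)] $F_{\mu\nu}=-F_{\nu\mu}$ are hermitian, translation covariant operator valued distributions on $D:=\bigcap_nD(H^n)$. For each $n$ there is $l$ such that $\|(1+H)^nF(f)(1+H)^{-l}\|$ is bounded by a Schwartz seminorm of $f$.
\item[(F2)] If $f$ is real and supported in $\mathcal O$, then $F(f)$ is essentially self-adjoint on $D$ and its closure is affiliated with $\mfa(\mathcal O)$.
\item[(F3)] $dF=0$, that is, $\operatorname{div}\vB=0$ and $\operatorname{curl}\vE=-\pa_t\vB$.
\end{enumerate}
Tensor indices of test functions are suppressed. The current is $j_\nu:=\pa^\mu F_{\mu\nu}$. We write $\Sp:=\{\,x\in\R^4\,|\,x^2<0\,\}$ and use the scaling (\ref{scaling}).

If $f\in C_0^\infty(\Sp)$, then the support of $f_R$ is spacelike to a double cone $\mathcal O_{cR}$ of radius $cR$ around the origin. By (F2) and a partition of unity, $F(f_R)$ commutes weakly with $\mfa(\mathcal O_{cR})$ on $D$. For real $f$, essential self-adjointness implies that its spectral projections commute with this algebra. Furthermore,
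\begin{equation}\label{commutator}
\|[F(f_R),A]\,\Pi(\Delta)\|=O(R^{-\infty}),\qquad A\in\mathcal A,\quad f\in C_0^\infty(\Sp).
\end{equation}
To check this, cut off the Schwartz function defining $A$ smoothly at a small multiple of $R$. The inner part commutes with $F(f_R)$. The outer part has Schwartz seminorms $O(R^{-\infty})$ and is estimated with (F1).

\begin{definition}\label{Gauss}
We say that \emph{Gauss' law holds with charge} $e\in\R$ if in every Lorentz frame
\[
Q_R:=\int R^{-1}\alpha(t/R)\,\beta(\vx/R)\operatorname{div}\vE(t,\vx)\,d^4x
\]
satisfies $\lan\Phi,Q_R\Phi'\ran\to e\lan\Phi,\Phi'\ran$ for all $\Phi,\Phi'\in\hil_b$. Here $\alpha\in C_0^\infty((-1,1))$ and $\beta\in C_0^\infty(\R^3)$ are any real functions with $\int\alpha=1$ and $\beta=1$ on the unit ball.
\end{definition}

By the uniform boundedness principle, Gauss' law implies $\sup_{R\geq1}\|\Pi(\Delta)Q_R\Pi(\Delta)\|<\infty$. So the limit is unchanged if $\Phi,\Phi'$ are replaced by norm convergent families in $\Pi(\Delta)\hil$.

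The following proposition uses only (\ref{spectrum}), locality and (F1)--(F3). It is proved in Section~\ref{inequality-proof}.

\begin{proposition}\label{inequality}
Let $u$ be a four-velocity, $h=u\cdot P-m$, and let $f\in C_0^\infty(\R^4)$ be real. For each $\Delta$ there is a constant $C$ such that
\[
|\lan\Psi,F((\pa_uf)_R)\Psi\ran|\leq C\lan\Psi,(s^{-1}Rh+s+R^{-1})\Psi\ran
\]
for all $\Psi\in\Pi(\Delta)\hil$ and $0<s\leq1\leq R$.
\end{proposition}

\subsection{Absence of radiation}

We call a real $f\in C_0^\infty(\R^4)$ \emph{controlled} if for each $\Delta$ there is $C$ such that $\pm F(f_R)\leq C(1+Rh)$ as forms on $\Pi(\Delta)\hil$ for all $R\geq1$. By Proposition~\ref{inequality} every $\pa_uf$ is controlled. We recall that a form inequality $\pm Y\leq M$ implies $|\lan\Psi,Y\Psi'\ran|\leq\|M^{1/2}\Psi\|\|M^{1/2}\Psi'\|$.

\begin{proposition}\label{radiation}
Let $\Psi_R$ be the wave packets of a regular plane wave of velocity $u$. Let $\Phi_R:=L\Psi_R$ with $L\in\mcL$, and let $f\in C_0^\infty(\Sp)$ be real.
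\begin{enumerate}
\item[(a)] If $f$ and all its derivatives are controlled, then $\sup_R\|F(f_R)\Phi_R\|<\infty$.
\item[(b)] The vectors $F((\pa_uf)_R)\Phi_R$ are bounded and tend weakly to zero.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $\Delta$ be a compact neighbourhood of $\Delta_0$ and $\Pi:=\Pi(\Delta)$. The Fourier transform of $f_R$ is $O(R^{-\infty})$ in the Schwartz topology outside any fixed neighbourhood of zero. Hence $(1-\Pi)F(f_R)\Psi_R=O(R^{-\infty})$, and (\ref{commutator}) gives
\begin{equation}\label{exchange}
F(f_R)\Phi_R=LF(f_R)\Psi_R+O(R^{-\infty})=L\Pi F(f_R)\Psi_R+O(R^{-\infty}).
\end{equation}
Since $[RP_\mu,F(f_R)]=iF((\pa_\mu f)_R)$, we can write
\begin{equation}\label{weights}
W^2F(f_R)\Psi_R=\sum_{|\gamma|\leq4}F(f^\gamma_R)\Psi_R^\gamma,\qquad\Psi_R^\gamma:=(R(P-p))^\gamma\Psi_R,
\end{equation}
where each $f^\gamma$ is a linear combination of $f$ and its derivatives, independent of $R$. As $(1+Rh)^{1/2}W^{-1}$ is uniformly bounded, the hypothesis and Lemma~\ref{packets} yield
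\[
\|\Pi WF(f_R)\Psi_R\|\leq C\sum_\gamma\|(1+Rh)^{1/2}\Psi^\gamma_R\|=O(R^{3/2}).
\]
On the other hand $\|L\Pi W^{-1}\|=O(R^{-3/2})$, by (\ref{small-set}) with $w(\vq)=(1+R^2|\vq-\vp|^2)^{-1}$. Together with (\ref{exchange}) this proves (a).

(b) Boundedness follows from (a). Let $\Phi\in\hil_b$ and $\chi:=L^*\Phi$. We use (\ref{exchange}) and (\ref{weights}) with $\pa_uf$ in place of $f$, and then Proposition~\ref{inequality}. With $M:=s^{-1}Rh+s+R^{-1}$ this gives
\[
|\lan\Phi,F((\pa_uf)_R)\Phi_R\ran|\leq C\sum_\gamma\|M^{1/2}W^{-2}\chi\|\,\|M^{1/2}\Psi_R^\gamma\|+O(R^{-\infty}).
\]
By Lemmas~\ref{rest} and~\ref{packets} the upper limit of the right hand side is at most $C's$, with $C'$ independent of $s$. We let $s\to0$.
\end{proof}

\subsection{Velocity superselection}

\begin{lemma}\label{splitting}
Let $u\neq u'$ be four-velocities. For a suitable choice of the frame and of $\alpha,\beta$ in Definition~\ref{Gauss}, there are real $f,f'\in C_0^\infty(\Sp)$ such that for all $R$
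\[
Q_R=F((\pa_uf)_R)+F((\pa_{u'}f')_R).
\]
\end{lemma}
\begin{proof}
Choose a frame in which $u,u'$ span the $(t,x_1)$-plane. Then $\pa_t$ and $\pa_1$ are linear combinations of $\pa_u$ and $\pa_{u'}$. Let $c\in C_0^\infty(\R)$ be real with $c(y)=y$ on $[-1,1]$, and put $a:=c'$ and $\beta(\vx):=a(x_1)a(x_2)a(x_3)$. Then $Q_R=-\sum_iE_i((\alpha\,\pa_i\beta)_R)$, and
\begin{align*}
\alpha\,\pa_2\beta&=\pa_1\big[\alpha(t)c(x_1)a'(x_2)a(x_3)\big],\\
\alpha\,\pa_3\beta&=\pa_1\big[\alpha(t)c(x_1)a(x_2)a'(x_3)\big],\\
\alpha\,\pa_1\beta&=\pa_2\big[\alpha(t)a'(x_1)c(x_2)a(x_3)\big].
\end{align*}
Each bracket is supported in $\Sp$, because $a'$ vanishes on $[-1,1]$. The first two terms have the required form. In the third we use Faraday's law $\pa_2E_1=\pa_1E_2+\pa_tB_3$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{superselection}
Suppose that Gauss' law holds with charge $e\neq0$.
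\begin{enumerate}
\item[(a)] The subspaces $\mathcal P_{\vp}$ and $\mathcal P_{\vp'}$ are orthogonal for $\vp\neq\vp'$.
\item[(b)] If $U(x)\in\mfm$ for all $x$, then the projections onto these subspaces belong to the center of $\mfm$. Thus plane waves of different velocities generate disjoint representations. If moreover $\mfm$ is a factor, then plane waves exist for at most one momentum.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By density it suffices to show $\lan L'\psi',AL\psi\ran=0$ for $A\in\mathcal A$ and regular plane waves $\psi,\psi'$ of velocities $u\neq u'$. Let $\Phi_R\to L\psi$ and $\Phi_R'\to L'\psi'$ be as in Proposition~\ref{radiation}. Gauss' law gives
\[
\lan\Phi'_R,Q_RA\Phi_R\ran\to e\,\lan L'\psi',AL\psi\ran.
\]
By Lemma~\ref{splitting} and (\ref{commutator}), the left hand side equals
\[
\lan A^*\Phi_R',F((\pa_uf)_R)\Phi_R\ran+\lan F((\pa_{u'}f')_R)\Phi_R',A\Phi_R\ran+O(R^{-\infty}).
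\]
In each scalar product one vector converges in norm. The other is bounded and tends weakly to zero, by Proposition~\ref{radiation}~(b). So the limit vanishes.

(b) Any $B\in\mfm'$ commutes with $U$ and maps $\mcD$ into itself. We have $\|B\chi\|_{\vq}\leq\|B\|\|\chi\|_{\vq}$ for almost all $\vq$, and by continuity for all $\vq$. Thus $B$ acts on $\hil(\vp)$, commutes with $H(\vp)$ and satisfies $BL\psi=LB\psi$. Hence $\mathcal P_{\vp}$ is invariant under both $\mfm$ and $\mfm'$.
\end{proof}

The next statement needs neither factoriality nor $U(x)\in\mfm$. It therefore also covers reducible, Poincar\'e covariant representations.

\begin{corollary}\label{no-mass}
If Gauss' law holds with charge $e\neq0$, then $m^2$ is not an eigenvalue of $P^2$.
\end{corollary}
\begin{proof}
Let $\Pi_m$ be the spectral projection of the hyperboloid. By Theorem~\ref{superselection}~(a) and separability, plane waves exist for at most countably many momenta. Then (\ref{disintegration}) gives $\Pi_m\mcD=\{0\}$, that is, $L\Pi_m=0$ for all $L\in\mcL$.

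Let $\Psi\in\Pi_m\hil_b$ and let $A$ be local. The Fourier transform of the bounded function $\lan\Psi,A(x)\Psi\ran$ is supported in differences of points of the hyperboloid, which are spacelike or zero. Spacelike points are excluded by $\mcL\Psi=\{0\}$, so the function is constant. By (F2) the expectation of $F$ in $\Psi$ is then constant too. Hence $\lan\Psi,Q_R\Psi\ran=0$, and $e\|\Psi\|^2=0$.
\end{proof}

\subsection{The asymptotic field of a plane wave}

\begin{definition}
Let $f\in C_0^\infty(\Sp)$ be real and let $c\in\R$. We write $F_\infty(f)=c$ if the following holds for each normal state $\omega$ on $\mfm$: every sequence $R_n\to\infty$ has a subsequence along which the distribution of $F(f_{R_n})$ in $\omega$ converges weakly to a probability measure with finite variance and mean $c$.
\end{definition}

This is a version of the flux hypothesis of \cite{Bu86} which does not refer to a domain. The following conditions say that there is no current and no constant field at infinity. The limits are meant in the sense of matrix elements on $\hil_b$.
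\begin{enumerate}
\item[(C1)] $R\,j(k_R)\to0$ for all $k\in C_0^\infty(\Sp)$.
\item[(C2)] $R^{-2}F(f_R)\to0$ for all $f\in C_0^\infty(\R^4)$.
\end{enumerate}
The quantity in (C1) is the charge, or current, contained in a distant region of size $R$. The quantity in (C2) is a spacetime average of $F$. We denote by $F_u$ the classical field of a unit charge with world line $\R u$. In its rest frame $\vE=\vx/(4\pi|\vx|^3)$ and $\vB=0$.

\begin{theorem}\label{LW}
Suppose that $\mfm$ is a factor and that there is a plane wave of velocity $u$. Let $f\in C_0^\infty(\Sp)$ be real.
\begin{enumerate}
\item[(a)] We have $F_\infty(\pa_uf)=0$.
\item[(b)] If (C1), (C2) and Gauss' law with charge $e\in\R$ hold, then $F_\infty(f)=e\,F_u(f)$.
\end{enumerate}
In particular, a factorial representation which satisfies the conditions in (b), and in which the distributions of some $F(f_R)$ are not tight as $R\to\infty$, contains no plane wave.
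\end{theorem}

For Gaussian backgrounds such as those of \cite{KPR77}, divergence of the fluctuations implies this lack of tightness. The proof of the theorem rests on the following lemma.

\begin{lemma}\label{controlled}
Under (C1) and (C2) every real $f\in C_0^\infty(\R^4)$ is controlled.
\end{lemma}
\begin{proof}
By (C1) and uniform boundedness, $\sup_R\|\Pi(\Delta)Rj(k_R)\Pi(\Delta)\|<\infty$ for $k\in C_0^\infty(\Sp)$. This norm does not change if $k$ is translated, so the bound holds for all $k\in C_0^\infty(\R^4)$. By (F3) we have $\Box F_{\mu\nu}=\pa_\mu j_\nu-\pa_\nu j_\mu$, so every $\Box f$ is controlled. In view of Proposition~\ref{inequality}, the same is true of $\Lambda f$, where $\Lambda:=2\pa_u^2-\Box$. In the rest frame of $u$ this is the four-dimensional Euclidean Laplacian.

Let $\theta\in C_0^\infty(\R^4)$ be real and radial in these coordinates with $\int\theta=1$, and set $\theta^{(n)}(x):=2^{-4n}\theta(2^{-n}x)$. By Newton's theorem, $f-f*\theta$ and $g:=\theta-\theta^{(1)}$ belong to $\Lambda C_0^\infty(\R^4)$, so they are controlled. For each tensor component,
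\[
F\big((f*\theta^{(n)}-f*\theta^{(n+1)})_R\big)=4^{-n}\int f(y)\,U(Ry)F(g_{2^nR})U(Ry)^*\,d^4y.
\]
As a form on $\Pi(\Delta)\hil$ this is bounded by $C4^{-n}(1+2^nRh)\leq C2^{-n}(1+Rh)$, which is summable in $n$. For fixed $R$ the remainder $F((f*\theta^{(n)})_R)$ tends weakly to zero on $\Pi(\Delta)\hil$ as $n\to\infty$. This follows from the same formula with $\theta$ in place of $g$, from (C2) and from dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LW}]
Choose a regular plane wave $\psi$ and $L\in\mcL$ such that $\Phi:=L\psi$ is a unit vector. Let $\Phi_R\to\Phi$ be as in Proposition~\ref{radiation}, and set $M_R(f):=\lan\Phi_R,F(f_R)\Phi_R\ran$.

The algebras $\mfm\cap\mfa(\mathcal O_r)'$ decrease to the trivial center of $\mfm$ as $r\to\infty$. By weak compactness of the unit ball, the difference of two normal states tends to zero in norm on these algebras. Therefore the distributions of $F(f_R)$ in any normal state and in $\Phi_R$ differ by $o(1)$ in total variation. To prove $F_\infty(f)=c$ it thus suffices to show that $F(f_R)\Phi_R$ is bounded and that $M_R(f)\to c$. Part (a) is now immediate from Proposition~\ref{radiation}~(b).

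In part (b), Lemma~\ref{controlled} and Proposition~\ref{radiation}~(a) give the boundedness for every $f\in C_0^\infty(\Sp)$. So the $M_R$ form a bounded, and hence relatively sequentially compact, family of distributions on $\Sp$. Let $M$ be a limit point as $R\to\infty$. It solves the source-free Maxwell equations on $\Sp$ by (F3) and (C1), and $\pa_uM=0$ by Proposition~\ref{radiation}~(b). For $\lambda>0$ we have $(f_\lambda)_R=f_{\lambda R}$, and
\[
M_R(f_\lambda)-M_{\lambda R}(f)=\lan\Phi_R-\Phi_{\lambda R},F(f_{\lambda R})\Phi_R\ran+\lan F(f_{\lambda R})\Phi_{\lambda R},\Phi_R-\Phi_{\lambda R}\ran\to0.
\]
Consequently
\begin{equation}\label{all-scales}
\sup_{\lambda>0}|M(f_\lambda)|\leq\sup_{R\geq1}|M_R(f)|<\infty.
\end{equation}

In the rest frame of $u$, the electric and magnetic parts of $M$ are time-independent fields on $\R^3\setminus\{0\}$ with vanishing curl and divergence. So they are gradients of harmonic functions. We expand the latter in $r^\ell Y_\ell$ and $r^{-\ell-1}Y_\ell$, where $Y_\ell$ runs over the real spherical harmonics of degree $\ell$. In (\ref{all-scales}) we take $f=\alpha(t)b(r)Y_\ell\,\vx/r$, where $0\neq b\geq0$ is supported in $(1,2)$. The two terms then contribute non-zero multiples of $\ell\lambda^{\ell+1}$ and $\lambda^{-\ell}$ times their coefficients. Hence only monopole fields survive. The electric flux is $e$ by Gauss' law. The magnetic flux vanishes, because $\operatorname{div}\vB=0$ holds on all of $\R^4$. Thus every limit point equals $eF_u$.
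\end{proof}

\section{Infravacua in non-relativistic QED}\label{nonrelativistic}

\subsection{The model in a general representation}

We turn to the Pauli--Fierz model of \cite{CD19}. It is not local, so it requires a separate argument. Let $\mathfrak h_\sigma$ be the space of transverse $L^2$-functions supported in $|\vk|\geq\sigma$, and consider the Weyl algebra over $\bigcup_{\sigma>0}\mathfrak h_\sigma$. The variable $k=(\vk,\lambda)$ includes the polarization.

\begin{definition}
A representation $\rho$ of this algebra on a separable Hilbert space $\mathcal K$ has \emph{finite energy} if its restriction to each $\mathfrak h_\sigma$ is a multiple of the Fock representation, and the form $\int|\vk|\,\|a(k)\Psi\|^2dk$ is densely defined.
\end{definition}

In such a representation $\mathcal K=\Gamma(\mathfrak h_\sigma)\otimes\mathcal K_\sigma$ for each $\sigma>0$. The energy and momentum of the photons with $|\vk|\geq\sigma$ converge, as $\sigma\to0$, to commuting self-adjoint operators $H_\ph,\vP_\ph$ with $|\vP_\ph|\leq H_\ph$. The standard bound
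\begin{equation}\label{field-bound}
\|a^{(*)}(g)\Psi\|\leq\|(1+|\vk|^{-1/2})g\|\,\|(1+H_\ph)^{1/2}\Psi\|
\end{equation}
defines $a^{(*)}(g)$ by continuity whenever the right hand side is finite. For a coupling constant $\tilde\alpha>0$ and an ultraviolet cut-off $\kappa$ we set $\vG(k):=\tilde\alpha^{1/2}|\vk|^{-1/2}1_{[0,\kappa]}(|\vk|)\boldsymbol\epsilon_\lambda(\vk)$ and $\vA:=a(\vG)+a^*(\vG)$. The fiber Hamiltonians in the representation $\rho$ are
\[
H^\rho_{\vp}:=\tfrac12\vV^2+H_\ph,\qquad\vV:=\vp-\vP_\ph+\vA.
\]
They are defined on the space $\mathcal C$ of vectors with bounded $H_\ph$. This space is invariant, since $\vA$ changes $H_\ph$ by at most $\kappa$.

The operator $H^\rho_{\vp}$ is essentially self-adjoint on $\mathcal C$. Indeed, let $\xi_n:=\xi(H_\ph/n)$, where $\xi\in C_0^\infty(\R)$ is real and $\xi(0)=1$. On the subspace $H_\ph\leq Cn$ the operator $\vV$ is $O(n)$, while $\vA$ and its iterated commutators with $H_\ph$ are $O(n^{1/2})$. Hence $[\xi_n,\vA]=O(n^{-1/2})$, $[\xi_n,[\xi_n,\vA]]=O(n^{-3/2})$ and $[\xi_n,[\xi_n,H^\rho_{\vp}]]=O(n^{-1/2})$. If $\Theta\perp(H^\rho_{\vp}+1)\mathcal C$, then
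\[
0=\operatorname{Re}\lan\Theta,(H^\rho_{\vp}+1)\xi_n^2\Theta\ran\geq\|\xi_n\Theta\|^2-O(n^{-1/2}),
\]
so $\Theta=0$. We denote the closure by the same symbol.

Let $\mathcal E(\vp)$ be the infimum of the spectrum in the Fock representation. We call $\vp$ \emph{regular} if $\vv:=\nabla\mathcal E(\vp)$ exists, $|\vv|<1$, and $\mathcal E(\vp+\vk)\geq\mathcal E(\vp)+\vv\cdot\vk-C\vk^2$ for small $\vk$. The function $\vp^2/2-\mathcal E(\vp)$ is convex and $|\nabla\mathcal E(\vp)|\leq|\vp|$ \cite[Section~2]{HS22}. By Alexandrov's theorem, almost every $\vp$ with $|\vp|<1$ is therefore regular. For small $\tilde\alpha$ all $\vp$ with $|\vp|<1/3$ are regular, and $\nabla\mathcal E$ is injective on this ball \cite{CFP09,FP10}, cf.\ \cite[Lemma~4.1]{CD19}.

For $|\vv|<1$ let $\pi_{\vv}$ be the irreducible coherent representation in which
\[
a(k)+w_{\vv}(k),\qquad w_{\vv}(k):=\frac{\vG(k)\cdot\vv}{|\vk|-\vk\cdot\vv},
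\]
are Fock annihilation operators. For $\vv\neq\vv'$ the function $w_{\vv}-w_{\vv'}$ is non-zero and homogeneous of degree $-3/2$ near the origin. So it is not square integrable, and $\pi_{\vv}$, $\pi_{\vv'}$ are disjoint.

\subsection{Ground states}

Hasler and Herbst showed that there is no ground state in the Fock representation if $\nabla\mathcal E(\vp)\neq0$ \cite{HH08}. Ground states in the coherent representations were constructed in \cite{CFP09,HS22}. The next theorem shows that no other representation contains any. Part (b) uses the pull-through formula together with second order information on $\mathcal E$, as in \cite{CF07,HS22}.

\begin{theorem}\label{PF}
Let $\rho$ have finite energy and let $\tilde\alpha>0$ be arbitrary.
\begin{enumerate}
\item[(a)] We have $\inf\operatorname{Spec}H^\rho_{\vp}=\mathcal E(\vp)$ for all $\vp$.
\item[(b)] If $\vp$ is regular, then every ground state of $H^\rho_{\vp}$ generates a multiple of $\pi_{\nabla\mathcal E(\vp)}$.
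\item[(c)] The Kraus--Polley--Reents representation $\rho_T$, given by the map $T$ of \cite[Definition~5.1]{CD19}, has finite energy. In this representation there is no ground state at any regular momentum.
\item[(d)] For small $\tilde\alpha$, ground states exist for at most countably many $\vp$ with $|\vp|<1/3$, and for at most one if $\rho$ is factorial. In particular the operator $\int^\oplus_{|\vp|<1/3}(H^\rho_{\vp}-\mathcal E(\vp))\,d^3p$ has trivial kernel, that is, the electron has no sharp mass.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Remove the modes $|\vk|<\sigma$ from $\vA$. By (\ref{field-bound}) this changes the form of $H^\rho_{\vp}$ by at most $C\sigma^{1/2}(H^\rho_{\vp}+1)$, so it suffices to compare the infima for the cut-off forms. Such a form is a direct integral over the joint spectrum $\Sigma_\sigma$ of the photon energy-momentum on $\mathcal K_\sigma$. Its fibers do not depend on $\rho$, and their infima depend continuously on the point of $\Sigma_\sigma$. It remains to check that $\Sigma_\sigma$ is always the closed forward light cone.

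For $\sigma'<\sigma$ the set $\Sigma_\sigma$ contains the sum of $\Sigma_{\sigma'}$ and the Fock space spectrum of the modes $\sigma'\leq|\vk|<\sigma$. As $\sigma'\to0$, the latter spectra increase to a dense subset of the cone. The distance of $\Sigma_{\sigma'}$ from the origin tends to zero, because there are vectors of finite energy. This proves (a).

(b) Let $\Psi$ be a normalized ground state, $K:=H^\rho_{\vp}-\mathcal E(\vp)\geq0$ and $w:=w_{\vv}$. We have $H^\rho_{\vp+\vk}=H^\rho_{\vp}+\vk\cdot\vV+\vk^2/2$. By (a) and regularity,
\begin{equation}\label{second-order}
\pm\,\vk\cdot(\vV-\vv)\leq K+C\vk^2\qquad\text{for small }\vk.
\end{equation}
As $K\Psi=0$, it follows that for all $\Theta$ in the form domain and all small $\vk\neq0$
\begin{equation}\label{velocity-bound}
|\lan\Theta,(\vV-\vv)\Psi\ran|\leq C\|(K+\vk^2)^{1/2}\Theta\|.
\end{equation}
Using (\ref{second-order}) with $2\vk$ in place of $\vk$, we also get, for small $\vk$ and some $c>0$,
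\[
M(\vk):=H^\rho_{\vp-\vk}+|\vk|-\mathcal E(\vp)=K-\vk\cdot(\vV-\vv)+|\vk|-\vk\cdot\vv+\vk^2/2\ \geq\ c\,(K+|\vk|).
\]

Let $\Phi\in\mathcal C$ and let $g$ be continuous with compact support away from zero. The commutation relations and $\vk\cdot\vG(k)=0$ give
\[
0=\lan Ka^*(g)\Phi,\Psi\ran=\int\overline{g(k)}\,\big(\lan M(\vk)\Phi,a(k)\Psi\ran+\lan\Phi,\vG(k)\cdot\vV\Psi\ran\big)\,dk.
\]
Since $\mathcal C$ is a core and $\mathcal K$ is separable, $M(\vk)a(k)\Psi=-\vG(k)\cdot\vV\Psi$ for almost all $k$. For $b(k):=(a(k)+w(k))\Psi$ this becomes
\[
M(\vk)b(k)=-\big(\vG(k)+w(k)\vk\big)\cdot(\vV-\vv)\Psi+\tfrac12w(k)\vk^2\Psi.
\]
We take the scalar product with $b(k)$, and use (\ref{velocity-bound}) and $|\vG|+|w||\vk|\leq C|\vk|^{-1/2}$. The result is $\lan b,Mb\ran\leq C|\vk|^{-1/2}\lan b,Mb\ran^{1/2}$. Hence $\|b(k)\|^2\leq C|\vk|^{-2}$ for small $\vk$. The other values of $\vk$ are covered by the finite energy of $\Psi$, so $\int\|b(k)\|^2dk<\infty$. A regular representation of the canonical commutation relations with a cyclic vector of finite expected particle number is a multiple of the Fock representation \cite[Theorem~5.2.14]{BR97}. Applied to $a+w$, this proves (b).

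(c) The representation $\rho_T(W(g)):=e^{a^*(Tg)-a(Tg)}$ acts irreducibly on Fock space, where $W(g)$ denotes the Weyl operators. In the shell $2^{-i}\kappa\leq|\vk|\leq2^{1-i}\kappa$, $i\geq1$, the map $T$ squeezes $2i(i+2)$ modes by the factor $i$. It acts trivially on all other modes. So $\rho_T$ is a multiple of the Fock representation on each $\mathfrak h_\sigma$, and the Fock vacuum vector has energy at most $C\sum_i2^{-i}i^4<\infty$. Weyl operators with compactly supported $g$ generate from it a total set of vectors of finite energy.

Let $g_i$ be a real unit vector among the squeezed modes of the $i$-th shell. Then $Tg_i=g_i/i$, so $\rho_T(W(g_i))\to1$ strongly. In a coherent state the expectation of $W(g_i)$ has modulus $e^{-1/2}$. Thus $\rho_T$ is disjoint from every $\pi_{\vv}$, and (b) applies.

(d) This follows from (b), the injectivity of $\nabla\mathcal E$, the disjointness of the $\pi_{\vv}$ and the separability of $\mathcal K$.
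\end{proof}

The modified electron states of \cite[Theorem~4.6]{CD19} all lie in the sector of $\rho_T$. By part (c), none of them is a ground state of its fiber Hamiltonian.

\section{Proof of the energy inequality}\label{inequality-proof}

In this section we prove Proposition~\ref{inequality}. We write $\Pi:=\Pi(\Delta)$.

\medskip\noindent\emph{Step 1: Reduction to a magnetic field at fixed time.}
Each component of $F$ is a linear combination of magnetic components in suitable Lorentz frames. It therefore suffices to treat the component $B_3$ in an arbitrary frame, with a scalar function $f$. We use the coordinates of this frame.

Let $\eta_0\in C_0^\infty(\R^4)$ be real, with integral one and vanishing moments of orders one and two. Put $\eta:=\eta_0*\eta_0$ and $\tilde F_{\mu\nu}(x):=U(x)F_{\mu\nu}(\eta)U(x)^*$. These operators are smooth in $x$ on $D$ and satisfy (F3). At equal times they commute beyond a fixed distance. By (F1), any product of a fixed number of them is bounded on $\Pi\hil$, uniformly in the positions.

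For any test function $\varphi$ we have $\|\Pi F(\varphi)\Pi\|\leq C\|\varphi\|_{L^1}$. Indeed, $\varphi$ may be convolved with a fixed Schwartz function whose Fourier transform equals one near $\Delta-\Delta$. By Taylor's formula $\|(\pa_uf)_R-\eta*(\pa_uf)_R\|_{L^1}=O(R^{-1})$. Up to an error $O(R^{-1})$ we may thus replace $B_3((\pa_uf)_R)$ by
\[
iR\,[B_3(\eta*f_R),h]=\int U(R\tau,\boldsymbol0)\,iR[X_\tau,h]\,U(R\tau,\boldsymbol0)^*\,d\tau,
\]
where $X_\tau$ is the operator
\[
X:=R^{-1}\int g(\vx/R)\,\tilde B_3(\vx)\,d^3x,\qquad g:=f(\tau,\,\cdot\,).
\]
Translations commute with $h$ and $\Pi$, and $\tau$ ranges over a compact set. So it is enough to estimate $iR[X,h]$ uniformly for $g$ in a bounded subset of $C_0^\infty(\R^3)$.

\medskip\noindent\emph{Step 2: Multiple commutators.}
Set $Y_1:=i[X,h]$ and $Y_{n+1}:=i[X,Y_n]$ on $D$. We claim that
\begin{equation}\label{multiple}
\|Y_n\Pi\|\leq C_nR^{1-n},\qquad n\geq2.
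\end{equation}
We have $i[\tilde B_3,h]=-\pa_u\tilde B_3$. Using $\pa_t\tilde\vB=-\operatorname{curl}\tilde\vE$ and integrating by parts, we find
\[
Y_1=R^{-2}\int g^{\mu\nu}(\vx/R)\,\tilde F_{\mu\nu}(\vx)\,d^3x,
\]
where the $g^{\mu\nu}$ are linear in the first derivatives of $g$. For fixed $\vx$, the vector field $\boldsymbol c(\vy):=[\tilde\vB(\vy),\tilde F_{\mu\nu}(\vx)]$ has compact support and zero divergence. Hence $\int c_3\,d^3y=\int\operatorname{div}(y_3\boldsymbol c)\,d^3y=0$, and
\[
Y_2=iR^{-3}\iint\big(g(\vy/R)-g(\vx/R)\big)\,g^{\mu\nu}(\vx/R)\,[\tilde B_3(\vy),\tilde F_{\mu\nu}(\vx)]\,d^3x\,d^3y.
\]
Here $\vx$ ranges over a volume $O(R^3)$ and $|\vx-\vy|$ is bounded, so the difference in the bracket is $O(R^{-1})$. This gives (\ref{multiple}) for $n=2$. Each further commutator with $X$ adds a factor $R^{-1}$ and an integration over a bounded volume.

\medskip\noindent\emph{Step 3: Truncation.}
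To exponentiate $X$ without domain problems, we truncate the field. Let $b$ be the closure of $B_3(\eta_0)$ and $b^K:=b\,1_{[-K,K]}(b)$, where $K:=R^{1/5}$. By (F2), $b^K$ belongs to a fixed local algebra. Let $X^K$ be obtained from $X$ by replacing $\tilde B_3(x)=\int\eta_0(y)b(x+y)d^4y$ with $\int\eta_0(y)b^K(x+y)d^4y$. Define $Y_n^K$ as before, with $X^K$ in place of $X$.

The commutator with $h$ only replaces $\eta_0$ by a derivative. So $X^K$ and $Y_1^K$ are both integrals, over a volume $O(R^3)$, of local operators of norm $O(K/R)$. Locality gives
\begin{equation}\label{fifth}
\|Y_5^K\|\leq CR^3(K/R)^5=CR^{-1}.
\end{equation}
For $\Theta\in D$ and any $N$ we have $\|(b-b^K)\Theta\|\leq K^{-N}\|b^{N+1}\Theta\|$. Now
\[
b(x_1)\cdots b(x_n)-b^K(x_1)\cdots b^K(x_n)=\sum_{l=1}^nb^K(x_1)\cdots b^K(x_{l-1})\,(b-b^K)(x_l)\,b(x_{l+1})\cdots b(x_n).
\]
By (F1) this operator is $O(K^{n-1-N})$ on $\Pi\hil$, uniformly in $x_1,\dots,x_n$. The operator $Y_n-Y_n^K$ is an integral of such differences against a measure whose total variation is polynomial in $R$. Thus
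\begin{equation}\label{truncation}
\|(Y_n-Y_n^K)\Pi\|=O(R^{-\infty}),\qquad1\leq n\leq4.
\end{equation}

\medskip\noindent\emph{Step 4: Positivity.}
The operator $X^K$ is bounded, self-adjoint and norm differentiable under translations. Hence $e^{isX^K}$ preserves $D(h)$, and
\[
0\leq e^{isX^K}he^{-isX^K}=h+\int_0^se^{is'X^K}Y_1^Ke^{-is'X^K}ds'.
\]
We take the expectation in a unit vector $\Psi\in\Pi\hil$ and expand to fourth order in $s$. The remainder is bounded by (\ref{fifth}), and the terms of orders two to four by (\ref{multiple}) and (\ref{truncation}). For $|s|\leq1$ we obtain
\[
0\leq\lan\Psi,h\Psi\ran+s\lan\Psi,Y_1\Psi\ran+Cs^2R^{-1}+|s|\,O(R^{-\infty}).
\]
We use both signs of $s$ and multiply by $R/|s|$. This gives
\[
|\lan\Psi,iR[X,h]\Psi\ran|\leq s^{-1}\lan\Psi,Rh\Psi\ran+Cs+O(R^{-\infty}),\qquad0<s\leq1.
\]
Together with Step 1 this proves Proposition~\ref{inequality}.\qed

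\section{Conclusions}

Velocity superselection does not depend on a choice of quiet backgrounds. For plane waves on the lowest mass hyperboloid it follows from locality, the homogeneous Maxwell equations and Gauss' law. In the absence of currents and constant fields at infinity, there are two possibilities for a charged sector. Either it contains plane waves of exactly one velocity and has the corresponding Li\'enard--Wiechert far field, or it contains no plane waves. Backgrounds which blur the flux belong to the second case. The Pauli--Fierz model behaves in the same way. This does not affect other uses of infravacua, such as the unitary implementation of soft photon clouds \cite{KPR77} or the improved localization of charges \cite{Bu82,Ku98}.

Several questions remain open. Our method needs $h\geq0$, so it does not cover eigenvalues of $H(\vp)$ above the lowest hyperboloid. We have not shown that plane waves exist in a given relativistic theory, nor that every pure particle weight of minimal mass comes from one. Both statements probably require phase space conditions. Finally, we expect the limit distributions in Theorem~\ref{LW} to be Gaussian with the variance of the vacuum. This would be the relativistic counterpart of the coherence established in Theorem~\ref{PF}~(b).

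\end{document}
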